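# From additive to transport noise: a short proof via the pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flandoli and Pappalettera proved that the characteristics of a strongly damped, strongly forced 2D Euler flow converge to a Stratonovich flow, and that the transported large scales converge to the solution of an equation with transport noise. We give a short proof of both statements, based on Itô's formula for one explicit corrector built from the velocity and the pressure gradient. There is no linearisation, time discretisation or maximal inequality. The same proof improves the rate, removes a structural assumption on the noise, and gives strong convergence of the large scales.

## 1. Setting and results

### 1.1 The problem

We use the setting of [FP]. Fix $T>0$ and $\nu\ge0$, and let $0<\epsilon\le1$. The torus $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$ carries normalised Lebesgue measure. Let $K=\nabla^\perp\Delta^{-1}$ be the Biot–Savart operator, where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta^{-1}$ annihilates constants.

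Let $(W^k)_{k\in\mathbb N}$ be independent Brownian motions on $(\Omega,\mathcal F_t,\mathbb P)$. Let $w$ be a planar Brownian motion on a second space $(\tilde\Omega,\tilde{\mathcal F}_t,\tilde{\mathbb P})$.

The small-scale vorticity solves
$$
d\xi^\epsilon+(v^\epsilon+u^\epsilon)\cdot\nabla\xi^\epsilon\,dt=-\epsilon^{-1}\xi^\epsilon\,dt+\epsilon^{-1}\sum_k\varsigma_k\,dW^k,\qquad u^\epsilon=K\xi^\epsilon,\qquad \xi^\epsilon_0=0 .
$$
As in [FP], this is meant in the Lagrangian sense: if $\psi^\epsilon$ is the flow of $v^\epsilon+u^\epsilon$, then
$$
\xi^\epsilon_t(\psi^\epsilon_t(x))=\epsilon^{-1}\sum_k\int_0^te^{-(t-s)/\epsilon}\varsigma_k(\psi^\epsilon_s(x))\,dW^k_s. \tag{1}
$$

Put $\sigma_k=K\varsigma_k$ and $r=-\frac12K\sum_k\sigma_k\cdot\nabla\varsigma_k$. We compare the flows
$$
d\phi^\epsilon_t=(v^\epsilon_t+u^\epsilon_t)(\phi^\epsilon_t)\,dt+\sqrt{2\nu}\,dw_t, \tag{2}
$$
$$
d\phi_t=(v_t+r)(\phi_t)\,dt+\sum_k\sigma_k(\phi_t)\circ dW^k_t+\sqrt{2\nu}\,dw_t, \tag{3}
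$$
both starting from the identity.

As part of the notion of solution, $\psi^\epsilon,\phi^\epsilon,\phi$ are adapted, jointly measurable flows of measure-preserving homeomorphisms. We take these solutions as given; see [FP, §2.3] and [BFM] for well-posedness.

Define $\gamma(z)=z(1-\log z)$ for $0<z\le1/e$, $\gamma(z)=z+1/e$ for $z\ge 1/e$, and $\gamma(0)=0$. This function is increasing and concave, and $\gamma(z)\ge z$. Set
$$
\delta^\epsilon_t=\tilde{\mathbb E}\int_{\mathbb T^2}\operatorname{dist}\big(\phi^\epsilon_t(x),\phi_t(x)\big)\,dx .
$$

The hypotheses of [FP] are as follows. All constants are deterministic and independent of $\epsilon$ and $t$.

- **(A1)** The fields $v^\epsilon,v:\Omega\times[0,T]\times\mathbb T^2\to\mathbb R^2$ are progressively measurable.
- **(A2)** They are divergence free, bounded by $C$, and have spatial modulus of continuity $C\gamma$.
- **(A3)** The $\varsigma_k$ have zero mean, and $\lambda_k:=\|\varsigma_k\|_{W^{1,\infty}}$ is summable. This is the weakest case, $\ell=1$, of the assumption in [FP].
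- **(A4)** $\|v^\epsilon_t-v_t\|_{L^1}\le C\gamma(\delta^\epsilon_t)+C\int_0^t\gamma(\delta^\epsilon_s)\,ds+c_\epsilon$, for numbers $0\le c_\epsilon\to0$.
- **(A5)** $\sum_k\sigma_k\cdot\nabla\varsigma_k=0$.
- **(A6), (A7)** The deterministic sources $q^\epsilon$ are bounded in $L^1(0,T;L^\infty)$ and converge to $q$ in that space.

We will not need (A5). When it holds, $r=0$ and (3) is exactly the limit equation of [FP].

Given $\Xi_0\in L^\infty(\mathbb T^2)$, the large-scale fields are
$$
\Xi^\epsilon_t=\tilde{\mathbb E}\Big[\Xi_0\circ(\phi^\epsilon_t)^{-1}+\int_0^tq^\epsilon_s\circ\phi^\epsilon_s\circ(\phi^\epsilon_t)^{-1}\,ds\Big] \tag{4}
$$
and $\Xi_t$, defined by the same formula with $\phi$ and $q$. In the terminology of [FP], they are the generalized solutions of
$$
\partial_t\Xi^\epsilon+(v^\epsilon+u^\epsilon)\cdot\nabla\Xi^\epsilon=\nu\Delta\Xi^\epsilon+q^\epsilon,
$$
$$
d\Xi+(v+r)\cdot\nabla\Xi\,dt+\sum_k\sigma_k\cdot\nabla\Xi\circ dW^k=(\nu\Delta\Xi+q)\,dt .
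$$
The form of (A4) allows $v^\epsilon$ and $v$ to depend on $\Xi^\epsilon$ and $\Xi$, as they do for the Euler and Navier–Stokes equations.

### 1.2 Results

**Theorem 1.** *Assume (A1)–(A4). There are $C,\kappa>0$ such that, for all small $\epsilon$,*
$$
\sup_{t\le T}\mathbb E\,\delta^\epsilon_t\le C(\sqrt\epsilon+c_\epsilon)^{\kappa}.
$$

**Theorem 2.** *Assume also (A6) and (A7). Then*
$$
\sup_{t\le T}\mathbb E\|\Xi^\epsilon_t-\Xi_t\|_{L^2}^2\to0\qquad\text{as }\epsilon\to0.
$$
*Consequently $\sup_{t\le T}\mathbb E\big|\int(\Xi^\epsilon_t-\Xi_t)f\,dx\big|\to0$ for every $f\in L^1$, and uniformly over $\|f\|_{L^\infty}\le1$.*

Under (A5), these contain both main theorems of [FP, §2.4]. The first of those states that $\sup_t\mathbb E\,\delta_t^\epsilon\to0$. The second states convergence against each $f\in L^1$, for fixed $t$ and in $L^p(0,T)$. It adds uniformity in $t$ and in normalised Lipschitz $f$ when $q\in L^1(0,T;\mathrm{Lip})$.

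### 1.3 Previous work

The proof in [FP] splits $\xi^\epsilon$ into an Ornstein–Uhlenbeck process and a nonlinear remainder. It then uses:

1. a maximal inequality and a bootstrap to bound the remainder in $L^\infty$;
2. two increment estimates for the flow;
3. a Wong–Zakai argument with a ten-term decomposition on a time mesh, relying on computations from [FP0];
4. an averaging argument for the remainder, with two further time meshes.

The resulting error is $\epsilon^{1/42}$ up to logarithms. It leads to $\epsilon^{1/84}$, again up to logarithms, where Theorem 1 has $\sqrt\epsilon$.

Later work treats related systems in Eulerian variables. Debussche and Pappalettera [DP] use perturbed test functions, and Debussche and Hofmanová [DH] use rough paths. Both compare the fast variable with an Ornstein–Uhlenbeck process and use tightness to obtain limits in law for viscous systems. The drift $r$ is their Itô–Stokes drift. Fractional noise is studied in [LS, LT], and prescribed Markov advection in bounded domains in [DHM]. These results concern different models and do not give the Lagrangian theorem of [FP], for which I know of no proof simpler than the original.

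### 1.4 What is new

The main contribution is to replace all four steps above by one computation, given in Section 3. Its only a priori bound on $\xi^\epsilon$ is a fixed-time moment bound that follows at once from (1). The better rate, the removal of (A5) in this setting, and the strong convergence in Theorem 2 are by-products.

The idea is clearest when $v^\epsilon=0$ and $\nu=0$. A fluid particle then formally obeys Newton's law
$$
\epsilon\ddot X=-\dot X-\epsilon\nabla p(X)+\sum_k\sigma_k(X)\dot W^k,
$$
where $p$ is the pressure. The noise is already in Itô form, so only $\epsilon\nabla p$ has to be averaged. The pressure gradient is a symmetric quadratic function of the velocity, and it loses no derivative. Itô's formula for this quadratic function performs the averaging directly on the nonlinear equation. Since the flow preserves measure, every error along it is controlled by an Eulerian $L^2$ norm.

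Several ingredients are borrowed:

- Correctors go back to [PSV].
- Itô's formula for products of velocities is standard in small-mass limits [HMVW]. It is applied to Ornstein–Uhlenbeck processes in [FP].
- Including the viscous operator in a corrector appears in [DP, DHM].
- The commutator bound (9) is of the Friedrichs and DiPerna–Lions type [DL].
- Section 4 follows the final comparison step of [FP].
- Section 5 is in the spirit of the Lagrangian approach to strong convergence in [CCS].

We use no lemma from these papers. Besides standard Itô calculus, we need only two facts. The first is the embedding $W^{1,4}(\mathbb T^2)\subset C(\mathbb T^2)$. The second is the Calderón–Zygmund theorem: $\Delta^{-1}:L^p(\mathbb T^2)\to W^{2,p}(\mathbb T^2)$ is bounded for $1<p<\infty$.

## 2. Preliminaries

Write $\xi,u,\psi$ for $\xi^\epsilon,u^\epsilon,\psi^\epsilon$, and put $b=v^\epsilon+u$.

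**Random starting point.** Let $\mathbf E$ denote expectation on $S=\Omega\times\tilde\Omega\times\mathbb T^2$, with the starting point $x\in\mathbb T^2$ known at time $0$. Put $X_t=\phi^\epsilon_t(x)$ and $Y_t=\phi_t(x)$, lifted to continuous paths in $\mathbb R^2$ from the same point. Since $\phi_t^\epsilon$ preserves measure for almost every $(\omega,\tilde\omega)$, every random field $f=f(\omega,x)$ satisfies
$$
\mathbf E|f(X_t)|^p=\|f\|^p_{L^p(\Omega\times\mathbb T^2)}. \tag{5}
$$
No independence between $f$ and $X_t$ is needed.

**Orders of magnitude.** For a random field $f$, write $f=O(\theta)$ if
$$
\sup_{t\le T}\|f_t\|_{L^p(\Omega\times\mathbb T^2)}\le C_p\,\theta\qquad\text{for all }2\le p<\infty,
$$
with $C_p$ independent of $\epsilon$ and $k$. By Hölder's inequality, $O(\theta)O(\theta')=O(\theta\theta')$. By Calderón–Zygmund, the operators $K$, $\nabla K$, $K\operatorname{div}$ and $Q:=\nabla\Delta^{-1}\operatorname{div}$ preserve $O(\theta)$.

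**The pressure form.** For vector fields $a,a'\in L^2$, define the distribution
$$
B(a,a')=\nabla\Delta^{-1}\sum_{i,j}\partial_i\partial_j(a_ia'_j).
$$
Each Fourier coefficient of $B$ is a bounded symmetric bilinear form on $L^2$. For divergence-free $a\in W^{1,4}$ and divergence-free $a'\in L^4$, the product rule gives
$$
B(a',a)=Q(a'\cdot\nabla a),\qquad B(a,a)=\nabla\Delta^{-1}\sum_{i,j}\partial_ia_j\,\partial_ja_i . \tag{6}
$$
The field $a\cdot\nabla a$ has zero mean, and its curl is $\operatorname{div}(a\operatorname{curl}a)$. Its Helmholtz decomposition is therefore
$$
a\cdot\nabla a=K\operatorname{div}(a\operatorname{curl}a)+B(a,a). \tag{7}
$$

Set
$$
m=\tfrac12\sum_kB(\sigma_k,\sigma_k).
$$
We have $\|\sigma_k\|_{C^1}\le C\|\sigma_k\|_{W^{2,4}}\le C\lambda_k$. The second formula in (6) then gives $\|B(\sigma_k,\sigma_k)\|_{W^{2,4}}\le C\lambda_k^2$, so $m$ is Lipschitz. By (7), $m=r+\frac12\sum_k\sigma_k\cdot\nabla\sigma_k$. Hence the Itô form of (3) is
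$$
dY=(v+m)(Y)\,dt+\sum_k\sigma_k(Y)\,dW^k+\sqrt{2\nu}\,dw. \tag{8}
$$

**The resolvent.** Let
$$
J=(1-\epsilon\nu\Delta)^{-1}=\int_0^\infty e^{-s}e^{s\epsilon\nu\Delta}\,ds,
$$
so that $\epsilon\nu\Delta J=J-1$. If $\nu=0$, then $J$ is the identity.

We can write $Jf=\int f(\cdot+\sqrt\epsilon\,y)\,\mu(dy)$, where $\mu$ is a probability measure on $\mathbb R^2$, independent of $\epsilon$, with finite first moment. Thus $J$ commutes with derivatives and is a contraction on each $L^p$. Moreover,
$$
J(hf)-hJf=\int\big(h(\cdot+\sqrt\epsilon\,y)-h\big)\,f(\cdot+\sqrt\epsilon\,y)\,\mu(dy).
$$
By Hölder's inequality, and then by taking $f=1$,
$$
\|J(hf)-hJf\|_{L^p}\le C\sqrt\epsilon\,\|\nabla h\|_{L^{2p}}\|f\|_{L^{2p}},\qquad \|Jh-h\|_{L^p}\le C\sqrt\epsilon\,\|\nabla h\|_{L^{2p}}. \tag{9}
$$

## 3. The main estimate

**Proposition 3.** *Assume (A1)–(A3), and define*
$$
R_t=\int_0^tu_s(X_s)\,ds-\int_0^tm(X_s)\,ds-\sum_k\int_0^t\sigma_k(X_s)\,dW^k_s .
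$$
*Then $\sup_{t\le T}\mathbf E|R_t|^2\le C\epsilon$.*

**Proof.**

*Step 1: the velocity.* Let $\Gamma_t(x)$ be the right side of (1). For fixed $t$ and $x$, the Burkholder–Davis–Gundy inequality gives
$$
\mathbb E|\Gamma_t(x)|^p\le C_p\Big(\epsilon^{-2}\int_0^te^{-2(t-s)/\epsilon}\,ds\sum_k\lambda_k^2\Big)^{p/2}\le C_p\,\epsilon^{-p/2}.
$$
Integrate in $x$ and use that $\psi_t$ preserves measure. With $\Pi:=\epsilon B(u,u)$, and using (6), we obtain
$$
\xi,\ u,\ \nabla u,\ b=O(\epsilon^{-1/2}),\qquad \Pi,\ \nabla\Pi=O(1). \tag{10}
$$

Next, $\epsilon\,d\Gamma=-\Gamma\,dt+\sum_k\varsigma_k(\psi)\,dW^k$, and $\langle\xi_t,f\rangle=\int\Gamma_t\,f(\psi_t)\,dx$ for smooth $f$. The product rule and the stochastic Fubini theorem give the weak form
$$
\epsilon\,d\langle\xi,f\rangle=\big(-\langle\xi,f\rangle+\epsilon\langle\xi,b\cdot\nabla f\rangle\big)\,dt+\sum_k\langle\varsigma_k,f\rangle\,dW^k .
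$$
Taking $f=1$ shows that $\xi$ has zero mean, so $\operatorname{curl}u=\xi$. Applying $K$ gives
$$
\epsilon\,du=-(u+\epsilon N)\,dt+\sum_k\sigma_k\,dW^k,\qquad N:=K\operatorname{div}(b\,\xi)=O(\epsilon^{-1}). \tag{11}
$$
All terms are square integrable, so (11) holds in $L^2(\mathbb T^2)$. The field $N$ is divergence free. Since $v^\epsilon\xi=O(\epsilon^{-1/2})$, identity (7) gives
$$
\epsilon N=\epsilon\,u\cdot\nabla u-\Pi+O(\sqrt\epsilon). \tag{12}
$$

*Step 2: the pressure.* Apply Itô's formula to each Fourier coefficient of $\frac\epsilon2\Pi=\frac12B(\epsilon u,\epsilon u)$. By (11) and the symmetry of $B$,
$$
\tfrac\epsilon2\,d\Pi=\big(m-\Pi-\epsilon^2B(N,u)\big)\,dt+\sum_k\epsilon B(\sigma_k,u)\,dW^k. \tag{13}
$$
By (6), no derivative falls on $N$:
$$
\epsilon^2B(N,u)=\epsilon^2Q(N\cdot\nabla u)=O(\sqrt\epsilon),\qquad \epsilon B(\sigma_k,u)=\epsilon\,Q(\sigma_k\cdot\nabla u)=O(\lambda_k\sqrt\epsilon).
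$$
Add (11) and (13), and use (12). The two occurrences of $\Pi$ in the drift cancel, leaving
$$
\epsilon\,d\big(u+\tfrac12\Pi\big)=\big(m-u-\epsilon\,u\cdot\nabla u+O(\sqrt\epsilon)\big)\,dt+\sum_k\big(\sigma_k+O(\lambda_k\sqrt\epsilon)\big)\,dW^k. \tag{14}
$$

*Step 3: the corrector.* Define
$$
G=\epsilon\,J\big(u+\tfrac12\Pi\big).
$$
Then $G_0=0$, and $G,\nabla G=O(\sqrt\epsilon)$ by (10). Applying $J$ to (14) gives $dG=F\,dt+\sum_kH_k\,dW^k$. We claim that
$$
\begin{aligned}
H_k&=\sigma_k+O(\lambda_k\sqrt\epsilon),\\
F&=m-Ju-\epsilon\,u\cdot\nabla Ju+O(\sqrt\epsilon),\\
b\cdot\nabla G&=\epsilon\,u\cdot\nabla Ju+O(\sqrt\epsilon),\\
\nu\Delta G&=Ju-u+O(\sqrt\epsilon).
\end{aligned}
$$
The four lines are justified as follows.

- The first uses (9) with $h=\sigma_k$.
- The second uses (9) with $h=m$, and with $h=u_i$, $f=\partial_iu$. The latter error is $\epsilon\cdot\sqrt\epsilon\cdot O(\epsilon^{-1})$.
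- In the third, the omitted terms are $v^\epsilon\cdot\nabla G$ and $\frac\epsilon2u\cdot\nabla J\Pi$. Both are $O(\sqrt\epsilon)$.
- The fourth follows from $\nu\Delta G=(J-1)(u+\frac12\Pi)$ and (9) with $h=\Pi$.

Adding the last three lines, we conclude that
$$
F+b\cdot\nabla G+\nu\Delta G=m-u+\rho,\qquad H_k=\sigma_k+\rho_k, \tag{15}
$$
where $\rho=O(\sqrt\epsilon)$ and $\rho_k=O(\lambda_k\sqrt\epsilon)$.

*Step 4: evaluation along the flow.* For each $t$, almost surely on $S$,
$$
\begin{aligned}
G_t(X_t)={}&\int_0^t(F+b\cdot\nabla G+\nu\Delta G)_s(X_s)\,ds\\
&+\sum_k\int_0^tH_{k,s}(X_s)\,dW^k_s+\sqrt{2\nu}\int_0^t\nabla G_s(X_s)\,dw_s .
\end{aligned}\tag{16}
$$

To prove this, first replace $G,F,H_k$ by their Fourier truncations to frequencies $|l|\le n$. The formula is then Itô's product rule for the finitely many terms $\hat G_t(l)e^{il\cdot X_t}$. There is no cross-variation, because $\hat G(l)$ is driven by $W$ and the martingale part of $X$ is $\sqrt{2\nu}\,w$.

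As $n\to\infty$, the truncations of $G_t$ converge in $L^2(\Omega\times\mathbb T^2)$. Those of $F$, $\nabla G$, $\nu\Delta G$ and the $\ell^2$-valued field $(H_k)_k$ converge in $L^2(\Omega\times[0,T]\times\mathbb T^2)$. The field $b$ belongs to the latter space. By (5), Cauchy–Schwarz and the Itô isometry, every term of (16) converges in $L^1(S)$. This proves (16).

Substituting (15) into (16) gives
$$
R_t=-G_t(X_t)+\int_0^t\rho_s(X_s)\,ds+\sum_k\int_0^t\rho_{k,s}(X_s)\,dW^k_s+\sqrt{2\nu}\int_0^t\nabla G_s(X_s)\,dw_s .
$$
By (5), the Itô isometry and $\sum_k\lambda_k^2<\infty$, each of the four terms has second moment at most $C\epsilon$. ∎

## 4. Proof of Theorem 1

Put $D=X-Y$ and $\alpha(t)=\mathbf E|D_t|$. Distance on the torus is at most the distance between lifts, so $\mathbb E\,\delta^\epsilon_t\le\alpha(t)$.

By (2) and (8), the process $Z=D-R$ satisfies $Z_0=0$ and
$$
dZ=A\,dt+\sum_k\big(\sigma_k(X)-\sigma_k(Y)\big)\,dW^k,
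$$
where
$$
A=(v^\epsilon-v)(X)+(v+m)(X)-(v+m)(Y).
$$
These coefficients are bounded. The field $v+m$ has modulus of continuity $C\gamma$. By (5), (A4) and Jensen's inequality,
$$
\mathbf E|A_t|\le c_\epsilon+C\gamma(\alpha(t))+C\int_0^t\gamma(\alpha(s))\,ds. \tag{17}
$$

Let $g(z)=(|z|^2+\epsilon)^{1/2}$. Then $|\nabla g|\le1$ and $\|\nabla^2g\|\le1/g$. Since $\sum_k|\sigma_k(X)-\sigma_k(Y)|^2\le C|D|^2$, Itô's formula gives
$$
\mathbf E\,g(Z_t)\le\sqrt\epsilon+\int_0^t\mathbf E\Big[|A_s|+C\frac{|D_s|^2}{g(Z_s)}\Big]\,ds .
$$
Because $g(Z)\ge\max(|Z|,\sqrt\epsilon)$,
$$
\frac{|D|^2}{g(Z)}\le2|Z|+\frac{2|R|^2}{\sqrt\epsilon}\le2|D|+2|R|+\frac{2|R|^2}{\sqrt\epsilon}.
$$
By Proposition 3, the right side has expectation at most $2\alpha+C\sqrt\epsilon$. Also $\alpha(t)\le\mathbf E\,g(Z_t)+\mathbf E|R_t|$. Combining these bounds with (17) and $\alpha\le\gamma(\alpha)$, we get
$$
\alpha(t)\le y(t):=C(\sqrt\epsilon+c_\epsilon)+C\int_0^t\gamma(\alpha(s))\,ds .
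$$

Thus $y'\le C\gamma(y)$ almost everywhere. As long as $y\le1/e$, this reads $(1-\log y)'\ge-C(1-\log y)$, and hence
$$
y(t)\le e\,\big(y(0)/e\big)^{\exp(-Ct)} .
$$
For small $\epsilon$, the right side is below $1/e$ throughout $[0,T]$. By continuity, the bound then holds on all of $[0,T]$. This proves the theorem with $\kappa=e^{-CT}$. ∎

## 5. Proof of Theorem 2

Let the index $\epsilon=0$ denote the limit objects $\phi,q,\Xi$, and let $\|\cdot\|$ be the norm of $L^2(S)$. Since the flows are measure-preserving bijections, the operators
$$
(U^\epsilon_th)(\omega,\tilde\omega,x)=h\big(\omega,\tilde\omega,\phi^\epsilon_t(x)\big)
$$
are unitary on $L^2(S)$. Formula (4) becomes
$$
\Xi^\epsilon_t=\tilde{\mathbb E}\big[(U^\epsilon_t)^{-1}\Lambda^\epsilon_t\big],\qquad\Lambda^\epsilon_t=\Xi_0+\int_0^tU^\epsilon_sq^\epsilon_s\,ds .
$$

Take any sequences $0\le\epsilon_n\to0$ and $t_n\to t$. Write $U_n=U^{\epsilon_n}_{t_n}$ and $U=U^0_t$. By Theorem 1 and the continuity of the paths of $Y$,
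$$
\mathbf E\operatorname{dist}\big(\phi^{\epsilon_n}_{t_n}(x),\phi_t(x)\big)\to0 .
$$
So $U_nh\to Uh$ whenever $h=\mathbf 1_E(\omega,\tilde\omega)f(x)$, with $E$ an event and $f$ smooth. Such functions span a dense subspace, so $U_n\to U$ strongly. The inverses also converge strongly, because
$$
\|U_n^{-1}h-U^{-1}h\|=\|(U-U_n)U^{-1}h\| .
$$

Taking constant sequences of times shows that $U^{\epsilon_n}_s\to U^0_s$ strongly for each $s$. By (A7) and dominated convergence,
$$
\|\Lambda^{\epsilon_n}_{t_n}-\Lambda^0_t\|\le\int_0^T\Big(\|q^{\epsilon_n}_s-q_s\|+\|(U^{\epsilon_n}_s-U^0_s)q_s\|\Big)\,ds+\Big|\int_t^{t_n}\|q_s\|\,ds\Big|\to0 .
$$
Since $\tilde{\mathbb E}$ is a contraction on $L^2(S)$, it follows that $\|\Xi^{\epsilon_n}_{t_n}-\Xi_t\|\to0$.

The choice $\epsilon_n\equiv0$ gives $\|\Xi_{t_n}-\Xi_t\|\to0$. Therefore $\|\Xi^{\epsilon_n}_{t_n}-\Xi_{t_n}\|\to0$ along all such sequences. As $[0,T]$ is compact, $\sup_t\|\Xi^\epsilon_t-\Xi_t\|\to0$.

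Finally, (4) and (A6) give $|\Xi^\epsilon|,|\Xi|\le M$ for a constant $M$. For $f\in L^1$ and $L>0$,
$$
\mathbb E\Big|\int(\Xi^\epsilon_t-\Xi_t)f\,dx\Big|\le L\,\|\Xi^\epsilon_t-\Xi_t\|+2M\int_{\{|f|>L\}}|f|\,dx .
$$
Take the supremum in $t$, let $\epsilon\to0$, and then let $L\to\infty$. For uniformity over $\|f\|_{L^\infty}\le1$, take $L=1$. ∎

## 6. Sharpness of the order $\sqrt\epsilon$

Suppose $v^\epsilon=v$ is Lipschitz in space, uniformly in $\omega$ and $t$. Then (17) improves to $\mathbf E|A_t|\le C\alpha(t)$, and Gronwall's lemma gives $\sup_t\mathbb E\,\delta^\epsilon_t\le C\sqrt\epsilon$.

Neither this bound nor Proposition 3 can be improved in order. Take $\nu=0$, $v^\epsilon=v=0$, and the single mode $\varsigma=\cos x_1$. Then $\sigma=(0,\sin x_1)$ and $m=r=0$. The first coordinate is constant along all the flows, and direct integration gives
$$
X_t-Y_t=R_t=-\sigma(x)\int_0^te^{-(t-s)/\epsilon}\,dW_s .
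$$
The stochastic integral is a centred Gaussian variable with variance $\frac\epsilon2(1-e^{-2t/\epsilon})$.

## References

- **[BFM]** Z. Brzeźniak, F. Flandoli, M. Maurelli, *Existence and uniqueness for stochastic 2D Euler flows with bounded vorticity*, Arch. Ration. Mech. Anal. 221 (2016), 107–142.
- **[CCS]** G. Ciampa, G. Crippa, S. Spirito, *Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit*, arXiv:2008.12133.
- **[DH]** A. Debussche, M. Hofmanová, *Rough analysis of two scale systems*, arXiv:2306.15781.
- **[DHM]** A. Debussche, B. Hug, E. Mémin, *From random advection to transport noise and the LU framework for the Navier–Stokes equations*, arXiv:2611.05050.
- **[DL]** R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.
- **[DP]** A. Debussche, U. Pappalettera, *Second order perturbation theory of two-scale systems in fluid dynamics*, arXiv:2206.07775.
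- **[FP]** F. Flandoli, U. Pappalettera, *From additive to transport noise in 2D fluid dynamics*, Stoch. Partial Differ. Equ. Anal. Comput. 10 (2022); arXiv:2108.08701. Section numbers refer to the arXiv version.
- **[FP0]** F. Flandoli, U. Pappalettera, *2D Euler equations with Stratonovich transport noise as a large-scale stochastic model reduction*, J. Nonlinear Sci. 31 (2021), article 24.
- **[HMVW]** S. Hottovy, A. McDaniel, G. Volpe, J. Wehr, *The Smoluchowski–Kramers limit of stochastic differential equations with arbitrary state-dependent friction*, Comm. Math. Phys. 336 (2015); arXiv:1404.2330.
- **[LS]** X.-M. Li, S. Sobczak, *Navier–Stokes with a fractional transport noise as a limit of multi-scale dynamics*, arXiv:2601.21762.
- **[LT]** E. Luongo, F. Triggiano, *Averaging dynamics and Wong–Zakai approximations for a fast-slow Navier–Stokes system driven by fractional Brownian motion*, arXiv:2602.08680.
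- **[PSV]** G. C. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, in Papers from the Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.
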